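\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\maj{\operatorname{maj}}
\newcommand\wt{\operatorname{wt}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}

\title{Cyclic sieving for planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give $q$-analogues of Tutte's formula for bipartite planar maps with prescribed
face degrees, and of the Bousquet-M\'elou--Schaeffer formula for planar constellations.
We prove that they exhibit the cyclic sieving phenomenon under rotation of the root
face. The result remains true when the faces are filled with objects from any family
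that itself exhibits cyclic sieving. One special case sieves the action of duality
on all rooted planar maps.
\end{abstract}

\maketitle

\section{Introduction}

Let a cyclic group $C$ act on a finite set $X$, and let $X(q)\in\ZZ[q]$. Following
Reiner, Stanton and White \cite{RSW}, the triple $(X,X(q),C)$ exhibits the
{\it cyclic sieving phenomenon (CSP)} if each element of $C$ of order $d$ has exactly
$X(\zeta)$ fixed points, for every primitive $d$th root of unity $\zeta$. In that case the
constant term of $X(q)$ modulo $q^{|C|}-1$ is the number of orbits.

Berget, Eu and Reiner \cite{BER} showed that products, symmetric powers and tensor powers
turn known CSP's into new ones. This paper adds a construction of another kind: gluing
polygons to form a sphere. Its simplest case is a CSP for planar maps with prescribed even
face degrees.

For maps with a single face, that is, plane trees, the CSP goes back to the results on
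noncrossing partitions in \cite{RSW}. Bousquet-M\'elou and Krattenthaler \cite{BMK} recently
treated many refined families of trees, as well as maps equipped with a spanning tree.
We know of no earlier CSP for Tutte's formulas themselves. These formulas contain powers,
such as the $3^n$ in the number of rooted maps, and replacing $3^n$ by $(1+q+q^2)^n$ gives
wrong answers. The correct replacement turns out to be the tensor power polynomial of \cite{BER}.

To count symmetric maps we use Liskovets' method of quotient maps \cite{Liskovets,LW},
together with enumerations due to Collet and Fusy \cite{CF} and to Albenque and Bouttier
\cite{AB}. What is new here is the polynomial, and the fact that its values reproduce all
of these counts. The result does not settle a previously published conjecture, and the proof
is by evaluation; Section~\ref{sec:remarks} states what we have not been able to prove.

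We write $[n]=1+q+\cdots+q^{n-1}$, and use the usual $q$-factorials $[n]!$ and $q$-binomial and
$q$-multinomial coefficients. A polynomial $Y(q)\in\NN[q]$ can be written as
$\sum_{c\in A}q^{\wt(c)}$ for a finite ordered alphabet $A$. Define
\begin{equation}\label{eq:W}
W_\ell[Y]:=\sum_{w\in A^\ell}q^{\maj(w)+\wt(w_1)+\cdots+\wt(w_\ell)},
\end{equation}
where $\maj(w)$ is the sum of the positions $i$ with $w_i>w_{i+1}$. This $q$-analogue of
$Y(1)^\ell$ is the polynomial $f[Y(u)](t)$ of \cite{BER}, specialized at $u=t=q$.

\subsection{Constellations}

A {\it planar map} is a connected graph, with loops and multiple edges allowed, embedded in the
oriented sphere and taken up to orientation-preserving homeomorphism. A {\it hypermap} is a
planar map whose faces are colored dark and light, so that each edge has one color on each side.
Fix $m\ge2$. An {\it $m$-constellation} is a hypermap whose dark faces have degree $m$ and
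whose light faces have degrees divisible by $m$.

Fix $p\ge1$ and nonnegative integers $n_1,n_2,\ldots$, almost all zero. We consider
$m$-constellations with a marked corner, the {\it root}, in a light face of degree $mp$, and with
$n_i$ further light faces of degree $mi$ for each $i$. These further light faces are called
{\it inner}. Put
\begin{equation}\label{eq:parameters}
N:=p+\sum_i i\,n_i,\qquad E:=(m-1)N,\qquad v:=E+1-\sum_i n_i .
\end{equation}
There are $N$ dark faces, and by Euler's formula there are $v$ vertices.
The number of these constellations is
\begin{equation}\label{eq:BMS}
\frac pN\binom{mp}{p}\frac{E!}{v!\,\prod_i n_i!}\,\prod_i\binom{mi-1}{i}^{n_i},
\end{equation}
by Tutte \cite{Tutte62} for $m=2$ and by Bousquet-M\'elou and Schaeffer \cite{BMS} in general.

\begin{theorem}\label{thm:constellations}
Let $X$ be this set of constellations, and let $C=\ZZ_{mp}$ act by moving the root to the next
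corner of the root face.

Let $Y_i(q):=q^{i(i+1)}\qbin{mi-1}{i}$, and let
\begin{equation}\label{eq:X}
X(q):=\frac{[p]}{[N]}\qbin{mp}{p}\frac{[E]!}{[v]!\,\prod_i[n_i]!}\,\prod_i W_{n_i}[Y_i].
\end{equation}

Then $X(q)\in\ZZ[q]$, and $(X,X(q),C)$ exhibits the CSP.
\end{theorem}

When there are no inner faces, $X(q)$ is the $q$-Fuss--Catalan number.

\begin{example*}
Take $m=3$, $p=1$, $n_1=3$ and all other $n_i=0$. Then $X$ consists of the $56$ rooted Eulerian
triangulations with eight faces, and
\[
X(q)=q^6\,[7]\,(1+q^4)(1+2q^2+q^3)\equiv 20+18q+18q^2 \pmod{q^3-1}.
\]
So there are $20$ orbits. The value $X(e^{2\pi i/3})=2$ says that two of the triangulations are fixed
by $C$. One of them is the octahedron.
\end{example*}

\subsection{Bipartite maps and quadrangulations}

Collapsing each dark digon to an edge identifies $2$-constellations with bipartite planar maps.
Thus the case $m=2$ of Theorem~\ref{thm:constellations} covers all bipartite maps with
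prescribed face degrees, or dually all Eulerian maps with prescribed vertex degrees.
For quadrangulations, put
\[
H_n(q):=W_n[1+q+q^2]=\sum_{a+b+c=n}\qbin{n}{a,b,c}q^{b+2c}.
\]

\begin{theorem}\label{thm:quadrangulations}
Let $X$ be the set of planar maps having a root corner in a face of degree $2p$, and $n$ other faces,
all of degree $4$. Let $C=\ZZ_{2p}$ move the root around its face, and let
\[
X(q):=q^{6n}\,[p]\qbin{2p}{p}\frac{[2n+p-1]!}{[n]!\,[n+p+1]!}\,H_n(q).
\]
Then $(X,X(q),C)$ exhibits the CSP.
\end{theorem}

\begin{example*}
For $p=1$ and $n=2$ one finds $X(q)=q^{12}(1+q+3q^2+2q^3+2q^4)$. Hence $X(-1)=3$ of the nine
maps have a half-turn symmetry. Using $[3]^2$ in place of $H_2(q)$ would give the wrong value $1$.
\end{example*}

\subsection{Duality}

Tutte \cite{Tutte63} showed that there are $2\cdot3^n(2n)!/(n!\,(n+2)!)$ planar maps with $n$ edges
and a distinguished oriented edge. Let $\delta$ replace such a map by its dual, and turn the
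distinguished edge a quarter turn counterclockwise onto its dual edge. Then $\delta^2$ reverses the
distinguished edge, and $\delta^4=1$.

\begin{theorem}\label{thm:duality}
Let $X$ be this set of maps with $n\ge1$ edges, let $C=\ZZ_4$ act through $\delta$, and let
\[
X(q):=q^{2n-2}\,\frac{[3]\,[4]\,[2n-1]!}{[n-1]!\,[n+2]!}\,H_{n-1}(q).
\]
Then $(X,X(q),C)$ exhibits the CSP.
\end{theorem}

\begin{example*}
For $n=2$ one has $X(q)=q^2[3]^2\equiv3+2q+2q^2+2q^3 \pmod{q^4-1}$. The nine maps form two
free orbits and one singleton. Without the factor $q^2$, the value at a primitive fourth root of unity
would be $-1$. So the power of $q$ in $Y_i(q)$ cannot be dropped.
\end{example*}

\subsection{Filled faces}

Suppose that $\ZZ_{mi}$ acts on a finite set $D_i$. A {\it filling} of a face of degree $mi$ is a
$\ZZ_{mi}$-equivariant function from its corners to $D_i$. In other words, an element of $D_i$ is
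drawn inside the face, and can be read starting from any corner. The three theorems above all follow
from this one.

\begin{theorem}\label{thm:construction}
For each $i$, let $(D_i,Z_i(q),\ZZ_{mi})$ exhibit the CSP, with $Z_i(q)\in\NN[q]$.

Let $X$ be the set of constellations in Theorem~\ref{thm:constellations}, now with a filling of
every inner face, and let $C=\ZZ_{mp}$ move the root. Define $X(q)$ by \eqref{eq:X} with
\[
Y_i(q):=q^{i(i+1)}\qbin{mi-1}{i}Z_i(q).
\]

Then $X(q)\in\ZZ[q]$, and $(X,X(q),C)$ exhibits the CSP.
\end{theorem}

\begin{example*}
Take $m=2$, let $D_i$ be the noncrossing perfect matchings of the sides of a $2i$-gon, and let
$Z_i(q)=\qbin{2i}{i}/[i+1]$. Then $X$ consists of bipartite maps carrying a fully packed system of
noncrossing curves, which either close up or end on the root face.
\end{example*}

\section{Constructions and proofs}

Throughout this section we are in the setting of Theorem~\ref{thm:construction}, and $\zeta$ is a
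primitive $d$th root of unity with $d\ge2$. Congruences are modulo $d$. For an integer $k\ge0$ we write
\[
k=dk'+\bar k,\qquad 0\le\bar k<d .
\]
A subscript $\zeta$ means evaluation at $q=\zeta$.

\subsection{Words at roots of unity}

For positive integers $x\equiv y$, the ratio $[x]/[y]$ tends to $x/y$ as $q\to\zeta$ if $x\equiv0$, and
to $1$ otherwise. This gives the well-known $q$-Lucas theorem: if $k_1+\cdots+k_r=\ell$, then
\begin{equation}\label{eq:Lucas}
\qbin{\ell}{k_1,\ldots,k_r}_\zeta=
\begin{cases}
\dbinom{\ell'}{k_1',\ldots,k_r'}\,\displaystyle\qbin{\bar\ell}{\bar k_1,\ldots,\bar k_r}_\zeta
 &\text{if }\bar k_1+\cdots+\bar k_r=\bar\ell,\\[2ex]
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $\qbin{x+y}{x}_\zeta=0$ whenever $\bar x+\bar y\ge d$. We shall also use
\begin{equation}\label{eq:top}
\qbin{d-1}{k}_\zeta=\prod_{i=1}^k\frac{1-\zeta^{-i}}{1-\zeta^{i}}=(-1)^k\zeta^{-k(k+1)/2}
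\qquad(0\le k<d).
\end{equation}

The next lemma is an evaluation of the tensor power polynomial of \cite{BER} at a regular element.

\begin{lemma}\label{lem:words}
If $\ell\equiv0$ then $W_\ell[Y]_\zeta=Y(1)^{\ell'}$. If $\ell\equiv1$ then
$W_\ell[Y]_\zeta=Y(1)^{\ell'}\,Y(\zeta)$.
\end{lemma}

\begin{proof}
Group the words in \eqref{eq:W} by the numbers $k_c$ of occurrences of the letters $c\in A$.
By MacMahon's theorem,
\[
W_\ell[Y]=\sum_{(k_c)}\qbin{\ell}{(k_c)_{c\in A}}\,q^{\sum_c k_c\wt(c)} .
\]
Apply \eqref{eq:Lucas}. If $\ell\equiv0$, only terms with all $k_c\equiv0$ survive, and they sum to
$|A|^{\ell'}$ by the multinomial theorem. If $\ell\equiv1$, a surviving term has $k_c\equiv1$ for one
letter $c$ and all other multiplicities $\equiv0$. For each $c$ these terms sum to
$|A|^{\ell'}\zeta^{\wt(c)}$.
\end{proof}

\subsection{Polynomiality}

Since $v+\sum_i n_i=E+1$, we may rewrite \eqref{eq:X} as
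\begin{equation}\label{eq:XU}
X(q)=\frac{[p]\qbin{mp}{p}\,U(q)}{[N]\,[E+1]},\qquad
U(q):=\qbin{E+1}{v,n_1,n_2,\ldots}\prod_iW_{n_i}[Y_i].
\end{equation}
Three patterns of residues will occur repeatedly:
\begin{enumerate}
\item[(V)] $N\equiv0$, $v\equiv1$, and all $n_i\equiv0$;
\item[(L$_j$)] $N\equiv0$, $v\equiv0$, $n_j\equiv1$, and $n_i\equiv0$ for all $i\ne j$;
\item[(D)] $v\equiv0$ and all $n_i\equiv0$, and hence $E+1\equiv0$.
\end{enumerate}
They are mutually exclusive. By \eqref{eq:parameters},
\begin{equation}\label{eq:p}
p\equiv0\ \text{ in (V)},\qquad p\equiv-j\ \text{ in (L$_j$)},\qquad
p\equiv N,\ \ (m-1)p\equiv-1\ \text{ in (D)}.
\end{equation}
Put
\[
\Pi:=\prod_i\frac{Y_i(1)^{n_i'}}{n_i'!}.
\]

\begin{lemma}\label{lem:U}
Suppose that $d$ divides $N$ or $E+1$. Then
\[
U(\zeta)=\frac{\Pi}{v'!}\times
\begin{cases}
(E/d)!&\text{in case {\rm(V)}},\\
(E/d)!\;Y_j(\zeta)&\text{in case {\rm(L$_j$)}},\\
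((E+1)/d)!&\text{in case {\rm(D)}},
\end{cases}
\]
and $U(\zeta)=0$ if none of these cases holds.
\end{lemma}

\begin{proof}
If $d\mid N$ then $E+1\equiv1$. By \eqref{eq:Lucas}, the $q$-multinomial coefficient in $U$ then vanishes
unless one of $v,n_1,n_2,\ldots$ is $\equiv1$ and the rest are $\equiv0$. If $d\mid E+1$, it
vanishes unless all of them are $\equiv0$. In the surviving cases, use \eqref{eq:Lucas} and
Lemma~\ref{lem:words}.
\end{proof}

\begin{proposition}\label{prop:polynomial}
$X(q)$ lies in $\ZZ[q]$.
\end{proposition}

\begin{proof}
The integers $N$ and $E+1$ are coprime, so the denominator in \eqref{eq:XU} is monic with simple
roots. It suffices to show that the numerator vanishes at $\zeta$ whenever $d$ divides $N$ or $E+1$.
By Lemma~\ref{lem:U} only the three cases need attention. We use \eqref{eq:p} in each.

In case (V), $[p]_\zeta=0$.

In case (D), the residue of $(m-1)p$ is $d-1$, and so $\bar p\ge1$. Hence $\qbin{mp}{p}_\zeta=0$.

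In case (L$_j$), we may assume $p\not\equiv0$, since otherwise $[p]_\zeta=0$. Then
$\bar p+\bar\jmath=d$. If $r$ is the residue of $(m-1)p$, then the residue of $(m-1)j-1$ is $d-1-r$. Now
\[
(\bar p+r)+(\bar\jmath+d-1-r)=2d-1,
\]
so one of the two brackets is at least $d$. Therefore $\qbin{mp}{p}_\zeta=0$ or
$\qbin{mj-1}{j}_\zeta=0$. The latter is a factor of $Y_j(\zeta)$, and hence of $U(\zeta)$.
\end{proof}

\subsection{Hypermaps with two exceptional faces}

The quotient of a constellation by a rotation need not be a constellation, because the degrees of the
faces on the axis get divided. We therefore need two enumerations beyond \eqref{eq:BMS}. Put
\[
\alpha(\ell):=\ell\binom{\ell-1}{\lfloor \ell/m\rfloor},
\qquad\text{so that}\qquad \frac{\alpha(mi)}{mi}=\binom{mi-1}{i}.
\]

\begin{theorem}[Collet and Fusy \cite{CF}]\label{thm:CF}
Consider hypermaps whose dark faces have degree $m$ and whose light faces are numbered $1,\ldots,r$,
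have degrees $\ell_1,\ldots,\ell_r$, and each carry a marked corner. Assume that $m$ divides
$\sum_i\ell_i$. Let $c=1$ if $m$ divides every $\ell_i$, and let $c=m-1$ if it divides all but exactly two
of them. In these two cases the number of such hypermaps is
\[
c\,\frac{(s-1)!}{(s-r+2)!}\prod_{i=1}^r\alpha(\ell_i),\qquad\text{where }s=\frac{m-1}{m}\sum_i\ell_i .
\]
Each of them has $s-r+2$ vertices.
\end{theorem}

A map with a marked corner has no nontrivial automorphism. So, as long as we keep the root, we may
forget the other marked corners and the numbering by dividing by the number of choices. For $c=1$
this recovers \eqref{eq:BMS}.

For an exceptional dark face we use the following result. Give weight $t$ to each vertex, and weights
$t_e^\circ$ and $t_e^\bullet$ to each unmarked light and dark face of degree $e$, with only finitely
many of these weights nonzero. Let
\[
x(z)=\sum_{h\ge-1}a_hz^{-h},\qquad y(z)=z^{-1}+\sum_{h\ge0}b_hz^{h},
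\]
where $a_h,b_h$ are the formal power series in the weights determined by
\begin{equation}\label{eq:slices}
a_h=t\,\delta_{h,-1}+\sum_e t_e^\bullet\,\langle z^{-h}\rangle\,y(z)^{e-1},\qquad
b_h=\sum_e t_e^\circ\,\langle z^{h}\rangle\,x(z)^{e-1}.
\end{equation}
Here $\langle\,\cdot\,\rangle$ denotes coefficient extraction.

\begin{theorem}[Albenque and Bouttier \cite{AB}]\label{thm:AB}
The generating function of hypermaps with one marked light face of degree $a$ and one marked dark
face of degree $k$, each carrying a marked corner, is
\[
\sum_{h\ge1}h\,\bigl(\langle z^h\rangle\,x(z)^a\bigr)\bigl(\langle z^{-h}\rangle\,y(z)^k\bigr).
\]
\end{theorem}

\begin{proposition}\label{prop:dark}
Let $1\le k<m$ and $a=mu+k$ with $u\ge0$. Consider hypermaps that have
\begin{itemize}
\item a root corner in a light face of degree $a$,
\item $k_i$ other light faces of degree $mi$ for each $i$, and no further light faces,
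\item one dark face of degree $k$, all other dark faces having degree $m$.
\end{itemize}
Put $s=a-u+(m-1)\sum_i ik_i$. Each of these hypermaps has $w=s-\sum_ik_i$ vertices, and their number is
\[
\alpha(a)\,\frac{(s-1)!}{w!}\prod_i\frac1{k_i!}\binom{mi-1}{i}^{k_i}.
\]
\end{proposition}

\begin{proof}
Set $t^\circ_{mi}=g_i$ and $t^\bullet_m=\tau$, and set all other face weights to zero. We claim that
\eqref{eq:slices} is solved by $x(z)=Rz+\tau z^{1-m}$, where
\begin{equation}\label{eq:R}
R=t+\sum_i g_i\,\tau^i\binom{mi-1}{i}R^{(m-1)i}.
\end{equation}
Indeed, for this $x(z)$ all exponents in $x(z)^{mi-1}$ are $-1$ modulo $m$. The second equation of
\eqref{eq:slices} therefore gives
\[
y(z)=z^{-1}\bigl(1+b_{m-1}z^m+O(z^{2m})\bigr),\qquad
b_{m-1}=\sum_ig_i\,\tau^{i-1}\binom{mi-1}{i-1}R^{(m-1)i}.
\]
The first equation then reads $x(z)=tz+\tau\bigl(z^{1-m}+(m-1)b_{m-1}z\bigr)$. This holds by \eqref{eq:R},
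because $(m-1)\binom{mi-1}{i-1}=\binom{mi-1}{i}$.

The number of dark faces is determined by the light faces, so we may now put $\tau=1$. Since $k<m$, the only
term of $y(z)^k$ with a negative exponent is $z^{-k}$. Apply Theorem~\ref{thm:AB}, and divide by $k$ to
forget the corner in the dark face. The generating function of our hypermaps is then
\[
\langle z^k\rangle\,(Rz+z^{1-m})^a=\binom au R^{a-u}.
\]
By \eqref{eq:R}, the series $R^{a-u}$ counts plane forests of $a-u$ trees in which a leaf has weight $t$ and a node
with $(m-1)i$ children has weight $g_i\binom{mi-1}{i}$. If there are $k_i$ nodes of the latter kind for
each $i$, then there are $s$ nodes in all, and $w$ of them are leaves. The number of such forests is
\[
\frac{a-u}{s}\binom{s}{w,k_1,k_2,\ldots};
\]
see \cite[Theorem 5.3.10]{EC2}. Finally, $(a-u)\binom au=\alpha(a)$.
\end{proof}

\subsection{Quotients by a rotation}

From now on assume that $d$ divides $mp$, and put $a:=mp/d$. Together with \eqref{eq:p}, this assumption
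has the following consequences.
\begin{itemize}
\item In case (V), $m$ divides $a$.
\item In case (L$_j$), $b:=mj/d$ is an integer. If $d\mid p$, then $m$ divides both $a$ and $b$, and we put $c:=1$.
Otherwise $m$ divides neither, and we put $c:=m-1$.
\item In case (D), subtracting $(m-1)p\equiv-1$ from $mp\equiv0$ gives $N\equiv p\equiv1$. Hence $d\mid m$.
\end{itemize}

\begin{proposition}\label{prop:fixed}
The number of elements of $X$ fixed by an element of order $d$ in $C$ is
\[
\frac{\alpha(a)\,\Pi}{v'!}\times
\begin{cases}
(E/d-1)!&\text{in case {\rm(V)}},\\[.5ex]
(E/d-1)!\;c\,\dfrac{\alpha(b)}{b}\,Z_j(\zeta)&\text{in case {\rm(L$_j$)}},\\[1.5ex]
((E+1)/d-1)!&\text{in case {\rm(D)}}.
\end{cases}
\]
It is zero if none of these cases holds.
\end{proposition}

\begin{proof}
Ignore the fillings for the moment. A rooted constellation is fixed exactly when it has an automorphism
$\theta$ moving the root $a$ steps around the root face. Automorphisms act freely on corners, so $\theta$ is
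unique and has order $d$. It can be realized as a rotation of the sphere \cite{Liskovets}. One pole lies in the root face,
and $\langle\theta\rangle$ acts freely on the cells that contain no pole.

The second pole does not lie inside an edge, since $\theta$ preserves colors. So it lies at a vertex, in an inner
light face of some degree $mj$, or in a dark face. Counting vertices and faces modulo $d$ shows that these three
possibilities force (V), (L$_j$) and (D) respectively. In particular, the parameters determine the type of the second pole.

Pass to the quotient by $\theta$. It is a hypermap rooted in a light face of degree $a$, with one further marked
cell. The degree of a face containing a pole is divided by $d$, and each free orbit of faces becomes one face of
the same degree. Conversely, a rooted hypermap with a marked cell has a unique connected $d$-fold cover branched over
the root face and that cell. The $d$ lifts of the root give isomorphic rooted maps. So taking the quotient is a bijection,
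and it remains to count the quotients. In every case they have $n_i'$ unmarked light faces of degree $mi$.

In case (V), the quotients are constellations with a marked vertex. Theorem~\ref{thm:CF} applies with $s=E/d$.
There are $v'+1$ vertices, and marking one of them turns the denominator $(v'+1)!$ into $v'!$.

In case (L$_j$), the quotients have a marked light face of degree $b$, and $v'$ vertices. Theorem~\ref{thm:CF}
applies with $s=E/d$ and the constant $c$ defined above. We divide by $b$ to forget the corner in the marked face.

In case (D), the quotients have one dark face of degree $k=m/d$, and $a=mp'+k$. Proposition~\ref{prop:dark} applies
with $u=p'$ and $k_i=n_i'$. Here
\[
s=(m-1)\frac{p-1}{d}+\frac md+(m-1)\frac{N-p}{d}=\frac{E+1}{d},\qquad w=v'.
\]

This proves the formula when all $Z_i=1$. Now count the $\theta$-invariant fillings of a fixed constellation. Each free orbit of
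inner faces of degree $mi$ contributes a factor $|D_i|=Z_i(1)$, and these factors are included in $\Pi$. In case
(L$_j$), $\theta$ acts on the inner face containing the pole as a rotation of order $d$. That face has $Z_j(\zeta)$ invariant
fillings, by the CSP for $D_j$.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Polynomiality is Proposition~\ref{prop:polynomial}, and $X(1)=|X|$ follows from \eqref{eq:BMS}. Let $d\ge2$ divide $mp$.
We must match $X(\zeta)$ with Proposition~\ref{prop:fixed}. Rewrite \eqref{eq:XU} as
\[
X(q)=\frac{[mp]}{[N]\,[E+1]}\,\qbin{mp-1}{p-1}\,U(q).
\]
If $d$ divides neither $N$ nor $E+1$, then $X(\zeta)=0$ because $[mp]_\zeta=0$. Otherwise the first factor has a finite
limit at $\zeta$. By Lemma~\ref{lem:U}, $X(\zeta)$ then vanishes unless one of the three cases holds. So outside those cases
both sides are zero.

In cases (V) and (L$_j$) we have $[E+1]_\zeta=1$, so the first factor tends to $mp/N$. Note that
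\[
\frac{mp}{N}\,(E/d)!=(m-1)\,a\,(E/d-1)! .
\]
By \eqref{eq:Lucas},
\[
\qbin{mp-1}{p-1}_\zeta=\binom{a-1}{(p-1)'}\qbin{d-1}{\overline{p-1}}_\zeta .
\]
If $d\mid p$, then $(p-1)'=a/m-1$. If $d\nmid p$, then $(p-1)'=\lfloor a/m\rfloor$. Hence
\[
(m-1)\,a\binom{a-1}{(p-1)'}=
\begin{cases}
\alpha(a)&\text{if }d\mid p,\\
(m-1)\,\alpha(a)&\text{if }d\nmid p.
\end{cases}
\]

In case (V) we have $d\mid p$ and $\overline{p-1}=d-1$. So Lemma~\ref{lem:U} gives
\[
X(\zeta)=\frac{\alpha(a)\,\Pi}{v'!}\,(E/d-1)!,
\]
as required.

In case (L$_j$) we have $\overline{p-1}=d-1-\bar\jmath$. So Lemma~\ref{lem:U} gives
\[
X(\zeta)=\frac{c\,\alpha(a)\,\Pi}{v'!}\,(E/d-1)!\;\qbin{d-1}{\bar\jmath}_\zeta\,Y_j(\zeta).
\]
Since $mj=db$ and $j'=\lfloor b/m\rfloor$, equations \eqref{eq:Lucas} and \eqref{eq:top} yield
\[
\qbin{d-1}{\bar\jmath}_\zeta Y_j(\zeta)
=\zeta^{j(j+1)}\qbin{d-1}{\bar\jmath}_\zeta^{\,2}\binom{b-1}{j'}Z_j(\zeta)
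=\frac{\alpha(b)}{b}\,Z_j(\zeta).
\]
This again agrees with Proposition~\ref{prop:fixed}.

In case (D) we have $N\equiv p\equiv1$. Thus $[N]_\zeta=1$, the first factor tends to $mp/(E+1)$, and
\[
\qbin{mp-1}{p-1}_\zeta=\binom{a-1}{p'}=\frac{\alpha(a)}{a}.
\]
Lemma~\ref{lem:U} now gives
\[
X(\zeta)=\frac{mp}{E+1}\cdot\frac{\alpha(a)}{a}\cdot\frac{\Pi}{v'!}\,((E+1)/d)!
=\frac{\alpha(a)\,\Pi}{v'!}\,((E+1)/d-1)!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:constellations}, \ref{thm:quadrangulations} and \ref{thm:duality}]
Theorem~\ref{thm:constellations} is the case in which every $D_i$ is a single point.

For Theorem~\ref{thm:quadrangulations}, take $m=2$, $n_2=n$ and all other $n_i=0$. Then $N=E=2n+p$ and $v=n+p+1$. Also
$Y_2=q^6[3]$, so that $W_n[Y_2]=q^{6n}H_n(q)$.

For Theorem~\ref{thm:duality}, place a new vertex in each face of a map, join it to all corners of that face, and erase
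the old edges. This is the classical bijection from rooted maps with $n$ edges to rooted quadrangulations with $n$ faces.
The distinguished edge becomes the root face, and its tail becomes the root corner. A map and its dual give the same
quadrangulation, and $\delta$ moves the root one step around its face. Now apply Theorem~\ref{thm:quadrangulations} with $p=2$
and $n-1$ inner faces. The factors $q^{6n-6}$ and $q^{2n-2}$ agree at fourth roots of unity.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}
By \eqref{eq:XU} and MacMahon's theorem, $X(q)$ is a single product times the generating function of
$\maj+\wt$ over a set of words of length $E+1$. These words have $v$ blank letters of weight zero, and $n_i$ letters
from an alphabet with generating function $Y_i(q)$ for each $i$. In the proof, the type of the second pole matches
the letter left over when the multiplicities are reduced modulo $d$. A blank corresponds to a vertex, a letter from the $j$th
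alphabet to a light face of degree $mj$, and no letter to a dark face.

In particular, the $q$-analogue of Tutte's formula for maps with no odd face also encodes, through its values at roots of unity,
counts of maps with two odd faces.
\end{remark}

\begin{remark}
Two questions are left open. First, we have not proved that $X(q)$ has nonnegative coefficients, although the CSP
implies this for its remainder modulo $q^{mp}-1$. Second, the proof does not produce a natural graded vector space
with Hilbert series $X(q)$ that would explain the result, as representation theory does for the constructions of \cite{BER}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
M. Albenque and J. Bouttier,
The slice decomposition of planar hypermaps.
arXiv:2509.06850 (2025).

\bibitem{BER}
A. Berget, S.-P. Eu and V. Reiner,
Constructions for cyclic sieving phenomena.
{\it SIAM J. Discrete Math.} {\bf 25} (2011), 1297--1314.

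\bibitem{BMK}
M. Bousquet-M\'elou and C. Krattenthaler,
Cyclic sieving phenomena for rooted plane trees and tree-rooted planar maps.
arXiv:2512.18656 (2025).

\bibitem{BMS}
M. Bousquet-M\'elou and G. Schaeffer,
Enumeration of planar constellations.
{\it Adv. in Appl. Math.} {\bf 24} (2000), 337--368.

\bibitem{CF}
G. Collet and \'E. Fusy,
A simple formula for the series of constellations and quasi-constellations with boundaries.
{\it Electron. J. Combin.} {\bf 21}(2) (2014), \#P2.9.

\bibitem{Liskovets}
V.~A. Liskovets,
A census of nonisomorphic planar maps.
In {\it Algebraic Methods in Graph Theory} (Szeged, 1978),
Colloq. Math. Soc. J\'anos Bolyai {\bf 25} (1981), 479--494.

\bibitem{LW}
V.~A. Liskovets and T.~R.~S. Walsh,
Enumeration of Eulerian and unicursal planar maps.
{\it Discrete Math.} {\bf 282} (2004), 209--221.

\bibitem{RSW}
V. Reiner, D. Stanton and D. White,
The cyclic sieving phenomenon.
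{\it J. Combin. Theory Ser. A} {\bf 108} (2004), 17--50.

\bibitem{EC2}
R.~P. Stanley,
{\it Enumerative Combinatorics, Volume 2}.
Cambridge University Press, Cambridge, 1999.

\bibitem{Tutte62}
W.~T. Tutte,
A census of slicings.
{\it Canad. J. Math.} {\bf 14} (1962), 708--722.

\bibitem{Tutte63}
W.~T. Tutte,
A census of planar maps.
{\it Canad. J. Math.} {\bf 15} (1963), 249--271.

\end{thebibliography}
\end{document}
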